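# A short proof of the Chouk–Gubinelli theorem for the cubic Schrödinger equation with modulated dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chouk and Gubinelli proved that the cubic nonlinear Schrödinger equation with a $(\rho,\gamma)$-irregular modulation, $\rho,\gamma>1/2$, is globally well posed in $H^\alpha(\mathbb T)$ and $H^\alpha(\mathbb R)$ for every $\alpha\ge0$. We give a short, self-contained proof. It contains one Fourier estimate, which is the same on the circle and the line. It uses no Young integral, no separation of resonances and no previously known Strichartz estimate. It also works at the endpoint $\rho=1/2$ and for all $\gamma>1/4$, so it includes the unmodulated equation.

## 1. Introduction

### The theorem

Let $M$ be $\mathbb T=\mathbb R/2\pi\mathbb Z$ or $\mathbb R$. Let $w:[0,\infty)\to\mathbb R$ be continuous, normalised by $w(0)=0$. We study
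$$
\partial_tu=i\,\frac{dw}{dt}\,\partial_x^2u+i|u|^2u,\qquad u(0)=\phi .
$$
The sign of the nonlinearity plays no role. Put $U(t)=e^{iw(t)\partial_x^2}$, and let $\Pi_N$ be the projection onto frequencies $|k|\le N$.

As in [3, Definition 1.1], a *solution in $H^\alpha$* on $[0,T]$ is a function $u\in C([0,T];H^\alpha)$ such that
$$
U(t)^{-1}u(t)=\phi+\lim_{n\to\infty}\; i\int_0^tU(s)^{-1}\,\Pi_n\big(|\Pi_nu|^2\,\Pi_nu\big)(s)\,ds, \tag{1}
$$
where the limit is required to exist in $C([0,T];H^\alpha)$. A *global* solution is a solution on every $[0,T]$.

Following [2, 3], $w$ is *$(\rho,\gamma)$-irregular* if for every $T$ there is a constant $K$ such that
$$
\Big|\int_Je^{iaw(t)}\,dt\Big|\le K|J|^\gamma(1+|a|)^{-\rho}\qquad\text{for all }a\in\mathbb R\text{ and all intervals }J\subset[0,T]. \tag{2}
$$
The space $\mathcal D^w(H^\alpha)$ consists of the functions $u$ for which $U^{-1}u$ lies in the Hölder space $C^{1/2}([0,T];H^\alpha)$, and it carries that Hölder norm. The main theorem of Chouk and Gubinelli is the following.

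**Theorem A** ([3, Theorem 1.8]). *Let $w$ be $(\rho,\gamma)$-irregular with $\rho>1/2$ and $\gamma>1/2$. For every $\alpha\ge0$ and $\phi\in H^\alpha(M)$ there is a global solution in $H^\alpha$. It is unique in $\mathcal D^w(H^\alpha)$, and the flow is locally Lipschitz with values in $\mathcal D^w(H^\alpha)$.*

We prove a stronger statement.

**Theorem 1.** *Let $w$ be $(\frac12,\gamma)$-irregular, let $\frac14<\beta<\gamma$, and let $\alpha\ge0$.*

1. *For every $\phi\in H^\alpha(M)$ there is a global solution $u$ in $H^\alpha$ with $U^{-1}u\in C^\beta([0,T];H^\alpha)$ for all $T$. It satisfies $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$.*
2. *On each $[0,T]$, it is the only solution in $L^2$ with datum $\phi$ and $U^{-1}u\in C^\beta([0,T];L^2)$.*
3. *For each $T$, the map $\phi\mapsto U^{-1}u$ is Lipschitz from bounded subsets of $H^\alpha$ to $C^\beta([0,T];H^\alpha)$.*

Condition (2) for some $\rho>1/2$ implies (2) for $\rho=1/2$, so Theorem A follows by taking $\beta=1/2$. The separate results of [3] on other equations (two-dimensional, derivative and non-cubic) are not considered here.

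### Previous work

For Brownian $w$, well-posedness on the line is due to de Bouard and Debussche [5], and in the quintic case to Debussche and Tsutsumi [6].

The original proof in [3] is the only proof of the whole of Theorem A that I know. Several later works treat parts of it or variants of it.

- Stewart [11] treats Brownian $w$ in $L^2(\mathbb T)$, using $L^4$ estimates in expectation and a truncation argument.
- Tanaka [12] combines the Young theory of [3] with divisor counting to treat higher powers and dimensions. For the present equation on $\mathbb T$, this gives local solutions for $\alpha>0$.
- Robert [10] transfers known Strichartz estimates to modulated equations through the local time of $w$, and solves in the atomic spaces $U^p$, $V^p$. His main hypotheses on the local time follow from (2) when $\rho>1$. A variant of his method recovers Tanaka's range.
- Gubinelli, Li, Li and Oh [7] use normal forms to obtain unconditional uniqueness in $H^{1/6}(\mathbb T)$.

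### What is new

The proof below shows that every $u\in\mathcal D^w(L^2)$ belongs to $L^4_{t,x}$. Hence $|u|^2u$ is a function, and the Duhamel term is estimated by Hölder's inequality. The steps of [3] are replaced as follows.

| In [3] | Here |
|---|---|
| A trilinear estimate on $\mathbb T$ after removing resonances, and another on $\mathbb R$ using four frequency regions (§§3.1–3.2) | One Cauchy–Schwarz inequality and a symmetry, on both domains (Lemma 2) |
| Construction of a nonlinear Young integral and a theory of Young equations (§§2.1–2.2) | A linear embedding (Lemma 3) and Hölder's inequality |
| Weighted multiplier estimates, and a further frequency decomposition to propagate $H^\alpha$ (§§3.1–3.3) | The $L^2$ estimate alone, with the fact that a cubic product at most triples the bandwidth (Section 5) |

To my knowledge, the pathwise estimate of Lemma 2 at $\rho=1/2$ is new, as is the resulting extension of Theorem A to $\rho=1/2$ and $\gamma>1/4$.

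Several ingredients are classical. Expanding an $L^4$ norm in frequency goes back to Zygmund [14], and the $L^4$ approach to the periodic cubic equation is Bourgain's [1]. Stewart [11] proves Brownian analogues, in expectation, of Lemmas 2 and 3. The step-function approximation in Lemma 3 is the usual chaining argument, which also underlies the Christ–Kiselev lemma [4] and the embedding $V^p\subset U^q$ of Koch and Tataru [8]. Mass conservation is derived from the integral equation, in the spirit of Ozawa [9]. Measuring smoothness by Fourier tails is standard in approximation theory. No result from these papers is used in the proof.

### Notation

Fix $T$, and assume the hypotheses of Theorem 1. Implicit constants depend only on $T,K,\alpha,\beta,\gamma$. The Fourier transform is unitary. **On $\mathbb T$, integrals over the frequency variables $k,a,b$ mean sums over $\mathbb Z$.**

We write $Q_N=1-\Pi_N$, $\|\cdot\|_2$ for the $L^2$ norm, and $L^4_J=L^4(J\times M)$. For a compact interval $I\subset[0,T]$, let $E=C^\beta(I;L^2)$, with the norm
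$$
\|v\|=\sup_{t\in I}\|v(t)\|_2+\sup_{s\ne t\in I}\frac{\|v(t)-v(s)\|_2}{|t-s|^\beta}.
$$
Elements of $L^2$ are regarded as constant paths, and $Uv$ denotes $t\mapsto U(t)v(t)$. The projections $\Pi_N$ and $Q_N$ commute with $U$ and have norm at most $1$ on $E$.

## 2. Two $L^4$ estimates

**Lemma 2.** *For $f\in L^2(M)$ and every interval $J\subset[0,T]$,*
$$
\|Uf\|_{L^4_J}^4\le 2K|J|^\gamma\|f\|_2^4 .
$$

*Proof.* By density, assume that $g=|\hat f|$ is bounded with compact support. Apply Plancherel's theorem to $|U(t)f|^2$. Since
$$k^2-(k+a)^2-(k+b)^2+(k+a+b)^2=2ab,$$
we obtain
$$
\int_M|U(t)f|^4dx=\frac1{2\pi}\iiint e^{-2iab\,w(t)}\,\hat f(k)\,\overline{\hat f(k+a)}\;\overline{\hat f(k+b)}\,\hat f(k+a+b)\,dk\,da\,db .
$$
Integrate over $J$ and use (2) with $\rho=1/2$:
$$
\|Uf\|^4_{L^4_J}\le\frac{K|J|^\gamma}{2\pi}\iint\frac{G(a,b)}{(1+|ab|)^{1/2}}\,da\,db,
$$
where
$$
G(a,b)=\int g(k)g(k+a)\cdot g(k+b)g(k+b+a)\,dk .
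$$
By Cauchy–Schwarz and translation invariance,
$$
G(a,b)\le h(a):=\int g(k)^2g(k+a)^2\,dk,\qquad\text{and}\qquad\int h(a)\,da=\|f\|_2^4 .
$$
Since $G(a,b)=G(b,a)$, we may restrict to $|b|\le|a|$ at the cost of a factor $2$:
$$
\iint\frac{G(a,b)}{(1+|ab|)^{1/2}}\,da\,db\le2\int h(a)\bigg(\int_{|b|\le|a|}\frac{db}{(1+|ab|)^{1/2}}\bigg)da .
$$
On both $\mathbb R$ and $\mathbb Z$, the inner integral is at most $5$. Indeed, $b=0$ contributes at most $1$, and for $a\neq0$ the remaining $b$ contribute at most $2|a|^{-1/2}\int_0^{|a|}y^{-1/2}dy=4$. Finally, $10/2\pi\le2$. ∎

**Lemma 3.** *For $v\in E$,*
$$
\|Uv\|_{L^4_I}\lesssim|I|^{\gamma/4}\|v\|,\qquad\text{and}\qquad U\Pi_nv\to Uv\ \text{ in }L^4_I\ \text{ as }n\to\infty .
$$

*Proof.* Cut $I$ into $2^m$ equal intervals. Let $v^m$ be the step function that equals, on each of them, the value of $v$ at its left endpoint. Put $d^0=v^0$ and $d^m=v^m-v^{m-1}$.

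Then $d^m$ is constant on each of the $2^m$ intervals, and $\sup_t\|d^m(t)\|_2\lesssim2^{-m\beta}\|v\|$. Also $Uv=\sum_mUd^m$ in $L^2(I\times M)$. Apply Lemma 2 on each interval and add the fourth powers. This gives
$$
\|Uv\|_{L^4_I}\le\sum_{m\ge0}\|Ud^m\|_{L^4_I}\lesssim|I|^{\gamma/4}\sum_{m\ge0}2^{m/4}\sup_t\|d^m(t)\|_2 . \tag{3}
$$
Since $\beta>1/4$, the last sum is $\lesssim\|v\|$.

Now apply (3) to $Q_nv$, which replaces $d^m$ by $Q_nd^m$. No term of the last sum increases. Each term tends to $0$ as $n\to\infty$, because $d^m$ takes finitely many values. By dominated convergence, $\|UQ_nv\|_{L^4_I}\to0$. ∎

## 3. The Duhamel term

Let $I=[t_0,t_0+\tau]\subset[0,T]$ and $v_1,v_2,v_3\in E$. For $t\in I$, define $B(t)=B(v_1,v_2,v_3)(t)\in L^2$ by
$$
\langle B(t),f\rangle=i\int_{t_0}^t\!\!\int_M Uv_1\;\overline{Uv_2}\;Uv_3\;\overline{Uf}\;dx\,ds,\qquad f\in L^2 . \tag{4}
$$
By Hölder's inequality and Lemmas 2 and 3, the right side is a bounded conjugate-linear functional of $f$, so $B(t)$ is well defined. The same estimates on a subinterval $[s,t]$ give
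$$
\|B(t)-B(s)\|_2\lesssim|t-s|^{\gamma/4}\prod_{j=1}^3\|Uv_j\|_{L^4_{[s,t]}}\lesssim|t-s|^\gamma\prod_{j=1}^3\|v_j\| . \tag{5}
$$
Since $B(t_0)=0$, the real-trilinear map $B:E^3\to E$ therefore satisfies
$$
\|B(v_1,v_2,v_3)\|\le\varepsilon\,\|v_1\|\,\|v_2\|\,\|v_3\|,\qquad \varepsilon=C\tau^{\gamma-\beta}, \tag{6}
$$
with $C$ independent of $I$. Write $B(v)=B(v,v,v)$. For $z=v-v'$ we have
$$
B(v)-B(v')=B(z,v,v)+B(v',z,v)+B(v',v',z). \tag{7}
$$

We next identify $B(v)$ with the limit in (1). For $u=Uv$, the truncated term in (1), with the integral started at $t_0$, is
$$B_n(v):=\Pi_nB(\Pi_nv).$$
By (7), the first inequality of (5), and Lemma 3, we have $B(\Pi_nv)\to B(v)$ in $C(I;L^2)$. Also $\Pi_n\to1$ uniformly on the compact set $\{B(v)(t):t\in I\}\subset L^2$. Hence
$$
B_n(v)\to B(v)\quad\text{in }C(I;L^2),\qquad\text{for every }v\in E . \tag{8}
$$
So, for $v\in C^\beta([0,T];L^2)$, the function $u=Uv$ is a solution in $L^2$ if and only if
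$$
v=\phi+B(v). \tag{9}
$$
The integral (4) is additive in time. Solutions of (9) can therefore be restricted to subintervals, with datum $v(t_0)$, and concatenated.

## 4. Global well-posedness in $L^2$

**Local existence.** Let $R\ge1$ and $\|\phi\|_2\le R$. Since $\gamma>\beta$, we can choose $\tau>0$, independently of $t_0$, so small that
$$
3^\alpha\cdot3\varepsilon(2R)^2\le\tfrac12 . \tag{10}
$$
The factor $3^\alpha$ is for use in Section 5. By (6) and (7), the map $v\mapsto\phi+B(v)$ sends the ball $\{\|v\|\le2R\}$ of $E$ to itself, with Lipschitz constant at most $1/2$. It has a fixed point $v$. If $v'$ is the fixed point for another datum with $\|\phi'\|_2\le R$, then
$$
\|v-v'\|\le2\|\phi-\phi'\|_2 . \tag{11}
$$

**Uniqueness.** Let $v,v'\in C^\beta([0,T];L^2)$ solve (9) with the same datum, and let $A$ bound their norms. If they agree at $t_0$, then (6) and (7) give
$$\|v-v'\|\le3C\sigma^{\gamma-\beta}A^2\|v-v'\|\quad\text{on }[t_0,t_0+\sigma].$$
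For a small $\sigma$ independent of $t_0$, this forces $v=v'$ on that interval. Hence $v=v'$ on $[0,T]$, which proves part 2 of Theorem 1.

**Conservation of mass.** Let $v$ solve (9) on $I$. Put $u=Uv$ and $F=i|u|^2u\in L^{4/3}(I\times M)$. The projection $\Pi_n$ is bounded from $L^2$ to $L^2\cap L^\infty\subset L^4$, and so by duality from $L^{4/3}$ to $L^2$. Thus (4) and (9) give
$$
\Pi_nv(t)=\Pi_n\phi+\int_{t_0}^tU(s)^{-1}\Pi_nF(s)\,ds,
$$
an ordinary $L^2$-valued integral. By the chain rule and Lemma 3, as $n\to\infty$,
$$
\|\Pi_nv(t)\|_2^2-\|\Pi_n\phi\|_2^2=2\operatorname{Re}\int_{t_0}^t\!\!\int_MF\,\overline{\Pi_nu}\;\longrightarrow\;2\operatorname{Re}\int_{t_0}^t\!\!\int_Mi|u|^4=0 .
$$
So $\|v(t)\|_2=\|\phi\|_2\le R$.

The local construction can therefore be repeated with the same $\tau$, and it covers $[0,T]$ in $\lceil T/\tau\rceil$ steps. A Hölder norm on $[0,T]$ is at most the sum of the Hölder norms on the steps, so iterating (11) gives Lipschitz dependence. Since $T$ is arbitrary and solutions are unique, Theorem 1 is proved for $\alpha=0$.

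## 5. Higher regularity

Let $\alpha>0$. We work on one step $I$ of the construction above, and again call the datum at its left endpoint $\phi$.

**Sobolev norms from tails.** For $v\in E$, the function $N\mapsto\|Q_Nv\|$ is nonincreasing. For $0<L\le\infty$, define the seminorm
$$
[v]_L=\Big(2\alpha\int_0^L\|Q_Nv\|^2\,N^{2\alpha-1}\,dN\Big)^{1/2}.
$$
It is finite when $L<\infty$. For a constant path $f$, Fubini's theorem gives $[f]_\infty=\big\||k|^\alpha\hat f\big\|_2$, so $\|f\|_{H^\alpha}\simeq\|f\|_2+[f]_\infty$. Applying this to $v(t)$ and to $(v(t)-v(s))/|t-s|^\beta$, we get
$$
\|v\|_{C^\beta(I;H^\alpha)}\lesssim\|v\|+[v]_\infty . \tag{12}
$$

**Tails of $B$.** A product of three functions with frequencies in $[-N,N]$ has frequencies in $[-3N,3N]$. Hence $Q_{3N}B(\Pi_Nv_1,\Pi_Nv_2,\Pi_Nv_3)=0$. Subtract this from $Q_{3N}B(v_1,v_2,v_3)$, change one argument at a time, and use (6):
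$$
\|Q_{3N}B(v_1,v_2,v_3)\|\le\varepsilon\sum_{j=1}^3\|Q_Nv_j\|\prod_{l\ne j}\|v_l\| . \tag{13}
$$
Take the norm in $L^2\big((0,L),\,2\alpha N^{2\alpha-1}dN\big)$. The left side becomes $3^{-\alpha}[B]_{3L}\ge3^{-\alpha}[B]_L$. Therefore
$$
[B(v_1,v_2,v_3)]_L\le3^\alpha\varepsilon\sum_{j=1}^3[v_j]_L\prod_{l\ne j}\|v_l\| . \tag{14}
$$

**Persistence of regularity.** Let $\phi\in H^\alpha$ with $\|\phi\|_2\le R$, and let $v$ be the fixed point from Section 4. By (9), (10) and (14),
$$[v]_L\le[\phi]_\infty+\tfrac12[v]_L .$$
For $L<\infty$ the last term is finite and can be absorbed. Letting $L\to\infty$ gives
$$
[v]_\infty\le2[\phi]_\infty . \tag{15}
$$
By (12), $v\in C^\beta(I;H^\alpha)$. Since $w$ is continuous, $u=Uv\in C(I;H^\alpha)$.

**Lipschitz dependence.** Let $\phi'$ be another such datum, with fixed point $v'$, and put $z=v-v'$. By (7), (10), (14) and $R\ge1$,
$$
[z]_L\le[\phi-\phi']_\infty+\tfrac12[z]_L+\big([v]_\infty+[v']_\infty\big)\|z\| .
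$$
Absorb $\frac12[z]_L$ and let $L\to\infty$. With (11), (12) and (15), this gives
$$
\|v-v'\|_{C^\beta(I;H^\alpha)}\lesssim\big(1+\|\phi\|_{H^\alpha}+\|\phi'\|_{H^\alpha}\big)\,\|\phi-\phi'\|_{H^\alpha}. \tag{16}
$$

**The limit (1) holds in $H^\alpha$.** Put
$$e_n(N)=\sup_{t\in I}\big\|Q_N\big(B_n(v)-B(v)\big)(t)\big\|_2 .$$
By (8), $e_n(N)\to0$ for each $N$. By (10) and (13), applied to both $v$ and $\Pi_nv$, we have $e_n(N)\le\|Q_{N/3}v\|$. Since $[v]_\infty<\infty$, dominated convergence gives
$$\int_0^\infty e_n(N)^2N^{2\alpha-1}dN\to0 .$$
Together with (8), this shows that $B_n(v)\to B(v)$ in $C(I;H^\alpha)$.

**Conclusion.** The step length in (10) depends on the datum only through the bound $R$ on its conserved $L^2$ norm. So these conclusions apply successively on each of the $\lceil T/\tau\rceil$ steps. Iterating (15) and adding the limits over the steps proves part 1 of Theorem 1. Iterating (15) and (16) proves part 3. This completes the proof of Theorem 1, and hence of Theorem A. ∎

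## 6. Two remarks

**The unmodulated equation is included.** For $w(t)=t$, the quantity $\Phi=|\int_Je^{iat}dt|$ satisfies $\Phi\le|J|\le T$ and $|a|\Phi\le2$. Hence $(1+|a|)\Phi^2\le(T+2)|J|$, so $w$ is $(\frac12,\frac12)$-irregular. Theorem 1 with $\beta=1/3$ thus yields the global $L^2$ well-posedness theorems of Tsutsumi [13] on $\mathbb R$ and Bourgain [1] on $\mathbb T$, with uniqueness in the class of part 2. The hypothesis of Theorem A excludes every Lipschitz $w$ [3, Remark 1.6].

**The exponent $1/2$ in Lemma 2 is sharp.** The proof of that lemma works for every $\gamma>0$, and in this generality $\rho=1/2$ cannot be lowered. Given $0<\rho<1/2$, choose $2<p<1/\rho$ and take $w(t)=t^p$ on $[0,1]$. Since $\int_0^\infty e^{is^p}ds$ converges, rescaling gives
$$
\Big|\int_Je^{iat^p}dt\Big|\le C_p\min\big(|J|,(1+|a|)^{-1/p}\big).
$$
So (2) holds with this $\rho$ and $\gamma=1-p\rho>0$. Now take $\hat f=\mathbf 1_{[0,N]}$. Then $|U(t)f(x)|\gtrsim N$ whenever $|x|\le1/(2N)$ and $t^p\le1/(2N^2)$. Hence
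$$\|Uf\|_{L^4_{[0,1]}}^4\big/\|f\|_2^4\gtrsim N^{1-2/p}\to\infty .$$
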